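\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sC}{{}^*\C}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Dom}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pe}{\preccurlyeq}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Assumption}{Assumption}[section]
\begin{document}

\title{\Large\textbf{The nature of the essential spectrum in semialgebraic\\
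quantum waveguides of arbitrary dimension}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We consider Dirichlet Schr\"odinger operators whose domain and potential are
semialgebraic outside a ball, in any dimension and with no regularity of the
boundary. We prove a Mourre estimate, and continue the resolvent meromorphically,
at every energy which is not an eigenvalue of a cross-section at infinity.
As a consequence, there is no singular continuous spectrum in layers about
asymptotically flat algebraic manifolds of any dimension and codimension,
in arbitrary polyhedral domains, or for any number of interacting particles in
a semialgebraic network of curved tubes. The conjugate operator comes from a
Lipschitz vector field which is tangent to the boundary and dilates each length
scale of the domain at its own rate.
\end{abstract}

\section{Introduction}

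A quantum particle confined by hard walls to an open set $\Omega\subset\R^d$
is described by the Dirichlet Laplacian $-\Delta_{\rm D}^\Omega$.
When $\Omega$ is unbounded, the first task of scattering theory is to exclude
singular continuous spectrum and to control the embedded eigenvalues.
For tubes about asymptotically straight curves, this was done by
Krej\v{c}i\v{r}\'{\i}k and Tiedra de Aldecoa~\cite{KT} with Mourre's
method~\cite{Mou}; see also \cite{BKR,Kal}.
These proofs use the fact that a tube has a single unbounded coordinate,
which can be dilated. Much less is known about waveguides with several unbounded
directions. The essential spectrum has been located for curved
layers~\cite{DEK,KL} and for polyhedral layers in~$\R^3$~\cite{DLO,BM},
but these works leave its nature open. Here we treat such geometries
together, in every dimension, under one structural hypothesis.

A set is \emph{semialgebraic} if it is a finite Boolean combination of sets
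$\{P>0\}$ with $P$ a real polynomial, and a function is semialgebraic if its
graph is. We assume that $\Omega$ is semialgebraic outside a ball.
Its boundary may have edges, cusps and slits running to infinity, and
its ends may widen or shrink at many different rates.

Call $\Omega_\infty$ a \emph{limit} of $\Omega$ if, for some $|x_n|\to\infty$,
the closed sets $(\R^d\setminus\Omega)-x_n$ converge to
$\R^d\setminus\Omega_\infty$. (Closed sets converge if their distance functions,
with values in $[0,\infty]$, converge pointwise.)
If $\Omega_\infty=\R^j\times\omega$ after a rotation, with $1\le j\le d$,
we call $\omega$ a \emph{cross-section at infinity}. It may be unbounded.
Let $\cP$ be the set of all eigenvalues of all the operators
$-\Delta_{\rm D}^\omega$; the limit $\Omega_\infty=\R^d$ contributes the
eigenvalue~$0$. We state our results here for the Laplacian.
Theorem~\ref{Thm.main} allows a potential, possibly with Coulomb singularities.

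\begin{Theorem}[$V=0$]\label{Thm}
Let $\Omega\subset\R^d$, $d\ge2$, be open and semialgebraic outside a ball.
There is a closed set $\cT\subset\cP$ such that
\begin{itemize}
\item[\emph{(i)}] $\sigma_{\rm ess}(-\Delta_{\rm D}^\Omega)=[\inf\cP,\infty)$,
which is empty if $\cP=\varnothing$,
\item[\emph{(ii)}] $\sigma_{\rm sc}(-\Delta_{\rm D}^\Omega)\subset\cT$,
\item[\emph{(iii)}] the eigenvalues outside $\cT$ have finite multiplicity and
no accumulation point in $\R\setminus\cT$,
\item[\emph{(iv)}] the cut-off resolvent continues meromorphically across
$\R\setminus\cT$.
\end{itemize}
The set $\cP$ is countable, and hence
$\sigma_{\rm sc}(-\Delta_{\rm D}^\Omega)=\varnothing$, if $\Omega$ is
\begin{itemize}
\item[\emph{(a)}] a non-overlapping tubular neighbourhood of an asymptotically
flat semialgebraic submanifold of any dimension and codimension,
\item[\emph{(b)}] any polyhedral open set,
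\item[\emph{(c)}] the configuration space of $N$ hard spheres in a semialgebraic
waveguide which has countably many limits up to isometry.
\end{itemize}
\end{Theorem}

\noindent
In case~(a), $\cP$ consists of the Dirichlet eigenvalues of the transverse ball.
We thus obtain for layers all the conclusions which \cite{KT} proves for tubes.
Our theorem does not contain that of \cite{KT}, where the curve need not be
algebraic. It has a second limitation. If the cross-sections vary continuously,
as in a layer whose asymptotic thickness depends on the direction,
then $\cP$ may contain intervals, and on these we do not determine the spectral type.

Theorem~\ref{Thm} has the form of the basic theorem of $N$-body spectral
theory~\cite{BC,PSS}, with cross-sections in the place of subsystems.
In that theory, including its versions with hard cores~\cite{BGS,Gri},
the interactions are attached to finitely many linear subspaces.
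Other results assume product ends with corners~\cite{Cano}, straight
channels in free space~\cite{EMQV}, or ends which expand in all
directions~\cite{IS}. Here no model for the ends is prescribed.

The main difficulty is to find a conjugate operator. We construct a vector field
which, at distance~$R$ from the origin, dilates features of size $\ell$ at a rate
resembling $\log\ell/\log R$. The scales of a semialgebraic set are related by
power laws, and this allows such a field to be tangent to the boundary.
It expands all large scales and leaves those of order one unchanged.
It therefore plays the role which the vector field of Graf~\cite{Graf} has in
\cite{Ski,Gri}. Our field is only Lipschitz, so the usual second commutator is
not available. Instead we integrate it to a family of bi-Lipschitz maps which is
holomorphic in the parameter, and use these as a complex distortion in the sense
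of Hunziker~\cite{Hun}. That a Mourre estimate moves the essential spectrum of a
distorted operator is an idea developed in~\cite{EMR}. The use of limits at
infinity is familiar from \cite{GI,LS}.

Both constructions rest on a Lipschitz stratification in the sense of
Mostowski~\cite{Mos} and Parusi\'nski~\cite{Par}. We need one which is global,
complex, invariant under conjugation and adapted to the potential, so we include
a proof of its existence. It follows Parusi\'nski's strategy of bounding
logarithmic derivatives, and takes the non-archimedean viewpoint of \cite{HY,CH}.
Trivialisations which are holomorphic in the parameter, without Lipschitz bounds,
were constructed in~\cite{PP}.

Section~\ref{Sec.geom} contains the geometry, and Section~\ref{Sec.op} the
spectral analysis, ending with Theorem~\ref{Thm.main}.
Case~(a) is treated in Section~\ref{Sec.layers}, and cases~(b) and~(c) in
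Section~\ref{Sec.poly}. Throughout, $\|\cdot\|$, $\|\cdot\|_1$ and
$\|\cdot\|_{-1}$ are the norms of $L^2(\Omega)$, of the Sobolev space
$\cH_0^1(\Omega)$ and of its antidual $\cH^{-1}(\Omega)$.
Functions on~$\Omega$ are extended by zero, $B(x,R)$ is a ball,
and $c,C$ are positive constants which may change from line to line.

\section{The geometry of semialgebraic domains}\label{Sec.geom}

\subsection{Preliminaries}

Let $\Omega\subset\R^d$ be open and $V:\Omega\to\R$ measurable.

\begin{Assumption}\label{Ass}
\mbox{}
\begin{enumerate}
\item For some closed ball $B_0$, the set $\Omega\setminus B_0$ and the
restriction of $V$ to it are semialgebraic.
\item $\|V\psi\|\le C\|\psi\|_1$ for all $\psi\in\cH_0^1(\Omega)$.
\end{enumerate}
\end{Assumption}

\noindent
In this section we replace $\Omega$ by $\Omega\setminus B_0$ and set $V=0$
elsewhere. There are then a real polynomial $p(z,t)$ and a proper algebraic set
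$Z_V\subset\C^d$ with the following properties. Outside~$Z_V$, the leading
coefficient and the discriminant of $p(z,\cdot)$ do not vanish.
On $\R^d\setminus Z_V$, the function $V$ is continuous and $p(x,V(x))=0$.
The local holomorphic roots of~$p$ on $\C^d\setminus Z_V$ are called
\emph{branches} and are also denoted by~$V$.

Uniform estimates will be proved in ultrapowers ${}^*\R\subset\sC$ along a free
ultrafilter on~$\mathbb N$. We use the transfer principle and countable
saturation: a decreasing sequence of non-empty internal sets has non-empty
intersection. For scalars or vectors we write $u\pe v$ if $|u|\le C|v|$ for some
real~$C$, and $u\prec v$ or $u=o(v)$ if this holds for every real $C>0$.
We write $u\asymp v$ if $u\pe v\pe u$, and $u\approx v$ if $u-v\prec1$.
The relation $\pe$ makes ${}^*\R$ and $\sC$ valued fields, with residue fields
$\R$ and~$\C$. We need two classical theorems of quantifier elimination.
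\begin{itemize}
\item[(QE1)] In algebraically closed, non-trivially valued fields, every
first-order formula is equivalent to a Boolean combination of conditions
$P\pe Q$, with polynomials $P,Q$ independent of the field~\cite{Rob}.
\item[(QE2)] The same holds in real closed fields with a non-trivial convex
valuation, if conditions $P>0$ are also allowed~\cite{CD}.
\end{itemize}

\subsection{Moderate derivations}

Let $k\subset\C$ be a countable algebraically closed field.
Let $K$ be a field with $k\subset K\subset\sC$. A derivation $D:K\to\sC$
vanishing on~$k$ is called \emph{moderate} if
\[
  Df\pe f\qquad\text{for all } f\in K .
\]
The algebraic case of the next lemma is a variant of a standard fact about
valued differential fields~\cite[Chap.~6]{ADH}.

\begin{Lemma}\label{L.ext}
If $K\subset K'\subset\sC$ are countable, every moderate derivation of $K$
extends to a moderate derivation of~$K'$.
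\end{Lemma}

\begin{proof}
It suffices to treat the algebraic closure of~$K$, and $K(t)$ for algebraically
closed~$K$.

The extension to the algebraic closure is unique. Let $K_1$ be the inertia field.
Its valuation ring is the strict henselisation of that
of~$K$~\cite[Chap.~X]{Ray}. Each element of this ring is thus $g(\xi)/h(\xi)$,
where $\xi\pe1$, $q(\xi)=0$, $q'(\xi)\asymp h(\xi)\asymp1$, and $g,h,q$ are
polynomials over~$K$ with coefficients~$\pe1$. Differentiating $q(\xi)=0$ gives
$D\xi\pe1$. Hence $Df\pe1$ whenever $f\in K_1$ and $f\pe1$.
Since $K_1$ and~$K$ have the same value group, $D$ is moderate on~$K_1$.
The residue characteristic is zero, so every finite extension of~$K_1$ has a
basis of radicals~$e_i$ of elements of~$K_1$ whose values are distinct modulo the
value group of~$K_1$~\cite[Chap.~5]{EP}. If $f=\sum c_ie_i$ with $c_i\in K_1$,
no cancellation is possible, and $D(c_ie_i)\pe c_ie_i\pe f$.

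Now let $K$ be algebraically closed and $t\notin K$. Rational functions factorise,
so it is enough to choose $Dt$ in all the sets
$A_\eta:=\{\tau:\tau-D\eta\pe t-\eta\}$, $\eta\in K$.
If $t-\eta'\pe t-\eta$, then $A_{\eta'}\subset A_\eta$.
If some $t-\eta$ is minimal for~$\pe$, take $Dt=D\eta$.
Otherwise choose a coinitial sequence with $t-\eta_{i+1}\prec t-\eta_i$.
The internal disc $\{|\tau-D\eta_{i+1}|\le|t-\eta_i|\}$ lies between
$A_{\eta_{i+1}}$ and $A_{\eta_i}$, and saturation gives a common point.
\end{proof}

For $z\in\sC^d$, let $Z(z)\subset\sC^d$ be the smallest algebraic set defined
over~$k$ which contains~$z$. Its dimension is the transcendence degree of $k(z)$
over~$k$; we call it the \emph{rank} of~$z$. The map $D\mapsto Dz$ identifies the
derivations of $k(z)$ over~$k$ with the tangent space $T_zZ(z)$, so we may speak
of \emph{moderate vectors} at~$z$. Lemma~\ref{L.ext} has the following consequence:
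\begin{equation}\label{transport}
\begin{gathered}
  \text{if $w$ is moderate at $z$, then at any point $z'$}\\
  \text{there is a moderate $w'$ with $w-w'\pe z-z'$.}
\end{gathered}
\end{equation}

\begin{Lemma}\label{L.short}
Let $u\in T_zZ(z)$. If $u\pe z-y$ for every $y\in Z(z)$ of smaller rank than~$z$,
then $u$ is moderate.
\end{Lemma}

\begin{proof}
Let $m$ be the rank of~$z$. After a permutation, $T_zZ(z)$ is the graph of a
linear map of the first $m$ coordinates whose matrix entries are bounded by~$1$.
Then $z_1,\dots,z_m$ is a transcendence basis. By linearity we may assume that
exactly one of $u_1,\dots,u_m$ is non-zero, say~$u_m$. The derivation~$u$ then
vanishes on the algebraic closure~$K$ of $k(z_1,\dots,z_{m-1})$.

Suppose that some coordinate $z_l\notin K$ satisfies $u_l\pe z_l-\eta$ for all
$\eta\in K$. Then $u$ is moderate on $K(z_l)$, hence on its algebraic closure,
and we are done. Otherwise there is $\eta\in K^d$ with $z-\eta\prec u$.
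We shall find $y\in Z(z)\cap K^d$ with $y-\eta\pe z-\eta$.
This gives $z-y\prec u$, contrary to the hypothesis.

The distance $r$ from $\eta$ to $Z(z)$ is attained. So the set of $\rho\in\sC$
such that $y-\eta\pe\rho$ for some $y\in Z(z)$ is $\{\rho:r\pe\rho\}$.
By (QE1), it is described by finitely many conditions $P(\rho)\pe Q(\rho)$
over~$K$. Factorising $P$ and~$Q$, we see that their truth values can change only
at the orders of magnitude of elements of~$K$. Hence $r\asymp b$ for some
$b\in K$. If $K$ is non-trivially valued, (QE1) shows that the statement
``$y-\eta\pe b$ for some $y\in Z(z)$'' remains true in~$K$.
If it is trivially valued, take $y=\eta$ when $b=0$, and any $K$-point of $Z(z)$
when $b\ne0$.
\end{proof}

\begin{Lemma}\label{L.field}
Let $A\subset\sC^d$ contain, with each of its points~$z$, all points of $Z(z)$ of
smaller rank. Suppose that $v(z)\in T_zZ(z)$ and $v(z)-v(y)\pe z-y$ for
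$z,y\in A$. Then every $v(z)$ is moderate.
\end{Lemma}

\begin{proof}
We use induction on the rank. Suppose that $f\in k(z)$ is non-zero and
$f\prec df(v(z))$. Let $u$ be the shortest vector in $T_zZ(z)$ with
$df(u)=df(v(z))$. If $y\in Z(z)$ has smaller rank, \eqref{transport} gives a
moderate~$w$ at~$z$ with $w-v(y)\pe z-y$. Then $df(v(z)-w)\asymp df(u)$, whence
$u\pe v(z)-w\pe z-y$. By Lemma~\ref{L.short}, $df(u)\pe f$, a contradiction.
\end{proof}

\subsection{The stratification}

A \emph{stratification} of an algebraic set $X^j\subset\C^d$ is a chain of
algebraic sets $\{0\}\subset X^0\subset\dots\subset X^j$ such that $S^0:=X^0$ is
finite and each $S^i:=X^i\setminus X^{i-1}$ is empty or a complex manifold of
dimension~$i$. It is \emph{compatible} with a set if the latter is a union of
connected components of the~$S^i$. For $z\in S^i$, let $T_z$ be the tangent space
of~$S^i$ and $\Pi_z$ the orthogonal projection onto it.
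A vector field is \emph{tangent} if its value at each~$z$ lies in~$T_z$. We put
\[
  r_i(z):=\dist(z,X^i),\qquad\text{so that}\quad |z|\ge r_0\ge r_1\ge\dots
\]

\begin{Proposition}\label{P.strat}
There is a stratification of $X^d=\C^d$, invariant under conjugation, such that
$Z_V\subset X^{d-1}$, the set $\Omega$ is a union of components of the sets
$S^j\cap\R^d$, and the following holds for $1\le j\le d$.
Let $v$ be a $1$-Lipschitz tangent field on $X^{j-1}$, let $z,z'\in S^j$,
let $y\in X^{j-1}$ be nearest to~$z$, and let $|u-v(y)|\le r_{j-1}(z)$. Then
\begin{equation}\label{strat}
  |(1-\Pi_z)u|\le C\,r_{j-1}(z),\qquad |(1-\Pi_{z'})\Pi_zu|\le C\,|z-z'| .
\end{equation}
If $j=d$, then also $|dV_z(u)|\le C|V(z)|$ for every branch.
\end{Proposition}

\begin{proof}
Let $X^j\ni0$ be an algebraic set of dimension at most~$j$. We claim that there
is a finite family $\mathcal A_j$ of algebraic subsets of dimension less than~$j$
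such that the estimates at level~$j$ hold for \emph{every} stratification
of~$X^j$ compatible with~$\mathcal A_j$.

Choose $k$ so that $X^j$, $Z_V$ and~$p$ are defined over it. Enumerate the
algebraic subsets of~$X^j$ defined over~$k$ and of dimension less than~$j$,
starting with $Z_V$ if $j=d$. If the claim fails, then for each~$n$ the estimates
fail with $C=n$ for a stratification compatible with the first $n$ of these sets.
Take the ultraproduct of these counterexamples. The internal set $X^{j-1}$
contains all points of ${}^*X^j$ of rank less than~$j$. So $z$ and~$z'$ have
rank~$j$, and $T_z=T_zZ(z)$, $T_{z'}=T_{z'}Z(z')$.
For each $x\in X^{j-1}$ we have $v(x)\in T_xZ(x)$. This follows from
compatibility if $x$ has rank less than~$j$; if it has rank~$j$, then ${}^*X^j$
coincides with $Z(x)$ near~$x$. By Lemma~\ref{L.field}, $v(y)$ is moderate.

By \eqref{transport} there is a moderate $w\in T_z$ with $w-u\pe r_{j-1}(z)$.
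Hence $(1-\Pi_z)u\pe r_{j-1}(z)$. Moreover, $\Pi_zu-w$ is moderate by
Lemma~\ref{L.short}, so $\Pi_zu$ is moderate. Now \eqref{transport} gives
$(1-\Pi_{z'})\Pi_zu\pe z-z'$. If $j=d$, then $dV_z(u)\pe V(z)$ because $V(z)$ is
algebraic over $k(z)$. All the estimates thus hold with a finite constant.
This contradiction proves the claim.

We construct the chain downwards. Given $X^j$, let $X^{j-1}$ be the union of the
following sets and their conjugates:
the origin; the singular locus of~$X^j$; its components of dimension less
than~$j$; the proper intersections of its $j$-dimensional components with
members of $\mathcal A_j,\dots,\mathcal A_d$; and the Zariski closure of the
boundary of $\Omega\cap X^j$ relative to $X^j\cap\R^d$.
All of these have dimension less than~$j$. The resulting stratification is
compatible with every~$\mathcal A_j$, and $\Omega\cap S^j$ is open and closed in
$S^j\cap\R^d$.
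\end{proof}

This stratification is fixed from now on, and $k$ is a field over which it
and~$p$ are defined.

\begin{Corollary}\label{C.strat}
One has:
\begin{itemize}
\item[\emph{(i)}] An $L$-Lipschitz tangent field on $X^j$ extends to a
$CL$-Lipschitz tangent field on~$\C^d$.
\item[\emph{(ii)}] If $y\in S^i$, $i\ge1$, and $u\in T_y$, there is a tangent
field $G$ on $\C^d$ with $G(y)=u$ and $\Lip G\le C|u|/r_{i-1}(y)$.
\item[\emph{(iii)}] For such $y$ and all $z$,
$\|(1-\Pi_z)\Pi_y\|\le C|z-y|/r_{i-1}(y)$.
If $z\in S^i$, the same bound holds for $\|\Pi_z-\Pi_y\|$.
\item[\emph{(iv)}] On $S^d$, every branch satisfies $|\nabla V|\le C|V|/r_{d-1}$,
and $|dV(G)|\le C(\Lip G)|V|$ for every tangent field $G$ on~$\C^d$.
\end{itemize}
\end{Corollary}

\begin{proof}
Taking $v=0$ in \eqref{strat} gives (iii) for $z\in S^i$, since the two
projections then have equal rank. Given an $L$-Lipschitz tangent field on
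$X^{j-1}$, extend it to an $L$-Lipschitz map~$W$ and replace $W(z)$ by
$\Pi_zW(z)$ on~$S^j$. This changes $W(z)$ by at most $CLr_{j-1}(z)$.
For $z,z'\in S^j$, with primes denoting values at~$z'$,
\[
  \Pi'W'-\Pi W=\Pi'(W'-W)+(\Pi'-\Pi)(1-\Pi)W-(1-\Pi')\Pi W ,
\]
and each term is bounded by $CL|z-z'|$. Iteration gives~(i).
The same construction applied to $W=u\,r_{i-1}(\cdot)/r_{i-1}(y)$ gives~(ii),
which implies (iii) in general. Part~(iv) is contained in
Proposition~\ref{P.strat}.
\end{proof}

A field $F$ is called \emph{real} if $F(\bar z)=\overline{F(z)}$.
Averaging a tangent field with its conjugate gives a real tangent field,
equal to $\re F$ on~$\R^d$. For each~$j$ we fix a Whitney decomposition of
$\C^d\setminus X^{j-1}$ into cubes~$Q$ of diameter~$\ell_Q$, the associated
partition of unity~$\varphi_Q$, and points $y_Q\in X^{j-1}$ nearest to~$Q$.

\subsection{Holomorphic distortions}

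A dot denotes the derivative with respect to the complex parameter~$\theta$.

\begin{Proposition}\label{P.motion}
Let $F$ be a real Lipschitz tangent field on~$\C^d$. For $\theta$ in a disc
about~$0$ there are maps $\Phi_\theta:\C^d\to\C^d$ such that
\begin{itemize}
\item[\emph{(i)}] $\Phi_\theta(z)$ is holomorphic in~$\theta$,
$\Phi_0=\mathrm{id}$, $\dot\Phi_0=F$, and $\Lip\dot\Phi_\theta$ is bounded,
\item[\emph{(ii)}] $\Phi_\theta$ maps each $S^j$ bijectively onto itself, and
$\overline{\Phi_\theta(z)}=\Phi_{\bar\theta}(\bar z)$,
\item[\emph{(iii)}] if $F=0$ for $|z|\le\kappa R$, then $\Phi_\theta(z)=z$ for
$|z|\le R$; here $\kappa$ depends only on~$d$.
\end{itemize}
\end{Proposition}

\begin{proof}
Put $\Phi_\theta=\mathrm{id}$ on~$X^0$, and suppose that $\Phi_\theta$ has been
constructed on $X^{j-1}$. Let $\mathcal E$ be the Whitney extension operator
$f\mapsto\sum\varphi_Qf(y_Q)$, averaged with its conjugate. Set
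\[
  W_\theta:=F+\mathcal E(\dot\Phi_\theta-F),\qquad
  \Psi_\theta:=\mathrm{id}+\int_0^\theta W_{\theta'}\,d\theta' .
\]
Then $W_\theta$ is holomorphic in~$\theta$ and uniformly Lipschitz, $W_0=F$, and
$\Psi_\theta=\Phi_\theta$ on $X^{j-1}$. Shrink the disc so that
$\Lip(\Psi_\theta-\mathrm{id})\le1/4$. For $z\in S^j$ we define
$\zeta=\Phi_\theta(z)$ by the holomorphic differential equation on~$S^j$
\[
  \dot\zeta=P(z,\zeta)\,W_\theta(z),\qquad\zeta(0)=z ,
\]
where $P(z,\zeta)$ is the projection onto $T_\zeta$ along~$T_z^\perp$.

Write $r=r_{j-1}(z)$, and consider the largest disc on which the solution exists
and satisfies
\begin{equation}\label{apriori}
  \|\Pi_\zeta-\Pi_z\|<1/2,\qquad|\zeta-\Psi_\theta(z)|<r/2 .
\end{equation}
There $r/4\le r_{j-1}(\zeta)\le2r$, because $\Psi_\theta(X^{j-1})=X^{j-1}$.
For fixed~$\theta$, extend the field $\dot\Phi_\theta\circ\Phi_\theta^{-1}$ from
$X^{j-1}$ to a $C$-Lipschitz tangent field~$v$. Then
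\begin{equation}\label{ode}
  \dot\zeta=v(\zeta)+P(z,\zeta)e,\qquad e:=W_\theta(z)-v(\zeta).
\end{equation}
Comparison with the point of $X^{j-1}$ nearest to~$z$ gives $|e|\le Cr$.
Hence $|\dot\zeta-W_\theta(z)|\le Cr$.

Let $\mathrm{II}$ be the second fundamental form of $S^j$ at~$\zeta$.
Since $\dist(v(\zeta),T_{\zeta'})\le C|\zeta-\zeta'|$ for $\zeta'\in S^j$, we have
$\|\mathrm{II}(\cdot,v(\zeta))\|\le C$. By Corollary~\ref{C.strat}(iii),
$\|\mathrm{II}\|\le C/r$. The symmetry of $\mathrm{II}$ and \eqref{ode} give
$\|\mathrm{II}(\dot\zeta,\cdot)\|\le C$, which bounds the derivative
of~$\Pi_\zeta$. The left-hand sides of \eqref{apriori} are therefore at most
$C|\theta|$ and $C|\theta|r$. As $\zeta$ stays in a compact subset of~$S^j$,
the solution exists and satisfies \eqref{apriori} on a disc independent of~$z$.

Let $\zeta'$ be the solution starting at $z'\in S^j$.
By Corollary~\ref{C.strat}(iii),
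\[
  \|P(z,\zeta)-P(z',\zeta')\|\le C\big(|z-z'|+|\zeta-\zeta'|\big)/r .
\]
So \eqref{ode} gives $|\dot\zeta-\dot\zeta'|\le C(|z-z'|+|\zeta-\zeta'|)$,
and this is at most $C|z-z'|$ by Gronwall's lemma. For $z'\in X^{j-1}$ the same
bound follows from $|\dot\zeta-W_\theta(z)|\le Cr$. This proves~(i) on~$X^j$.

For small~$\theta$, the map $\Phi_\theta$ is thus bi-Lipschitz from $X^j$ onto a
closed subset of~$X^j$. By continuity in~$\theta$, it maps each component
of~$S^j$ into itself. The image is relatively closed, and it is open by
invariance of domain, so it is the whole component. The symmetry in~(ii) follows
from uniqueness for the differential equation. Finally, $(\mathcal Ef)(z)$
depends only on the values of~$f$ at points of norm at most $C|z|$,
which gives~(iii).
\end{proof}

\subsection{The expanding vector fields}

The first lemma says that finitely many power laws are the only obstruction to
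prescribing the rates at which a tangent field changes distances.
Vectors $a,s,t$ of rates and lengths have coordinates numbered $0,\dots,d-1$.

\begin{Lemma}\label{L.rates}
There is a finite set $\cL$ of linear forms on~$\R^d$ with the following property.
Let $z,y_0,\dots,y_{d-1}\in\sC^d$ and $t_i:=|z-y_i|>0$.
Let $a\in\R^d$ satisfy $L(a)=0$ for every $L\in\cL$ such that $L(\log t)$ is finite.
Then there are $w\in T_z$ and $w_i\in T_{y_i}$ with
\begin{equation}\label{rates}
  w-w_i=a_i(z-y_i)+o(t_i)\qquad(0\le i<d),
\end{equation}
and with $dV_z(w)\prec1+V(z)^2$ if $z$ is a real point of~${}^*S^d$.
\end{Lemma}

\begin{proof}
Let $\phi(t,a)$ be the statement that such vectors exist for all configurations
with $z-y_i\asymp t_i$. We first prove it under the stronger hypothesis
\begin{equation}\label{allrel}
  q\in\Z^d,\quad t^q\asymp1\quad\Longrightarrow\quad q\cdot a=0 .
\end{equation}
The monomials in~$t$, taken modulo~$\asymp$, form a free abelian group.
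Let $\tau_1,\dots,\tau_m$ represent a basis, so that $t_i\asymp\tau^{q_i}$.
By \eqref{allrel}, $a_i=\lambda\cdot q_i$ for some $\lambda\in\R^m$.
Write $z-y_i=\tau^{q_i}c_i+o(t_i)$ with $c_i\in\C^d$. If $z$ is real and $V(z)$ is
finite, write $V(z)=c+o(1)$ with $c\in\R$. Let $k'\subset\C$ be generated over~$k$
by these constants. Define $D$ on $k'(\tau)$ by $D=0$ on~$k'$ and
$D\tau_l=\lambda_l\tau_l$. Distinct monomials in~$\tau$ have distinct orders of
magnitude, so $D$ is well defined and moderate. Extend it by Lemma~\ref{L.ext}
and put $w=Dz$, $w_i=Dy_i$. These vectors are tangent because the strata are
defined over~$k$. Since $D$ is moderate, it preserves the remainders $o(\cdot)$.
This gives \eqref{rates}, and $dV_z(w)\prec1$ if $V(z)$ is finite.
If $V(z)$ is infinite, then $dV_z(w)\pe V(z)\prec V(z)^2$.

Now $\phi$ is a first-order formula of the valued field~${}^*\R$.
By (QE2) it is a Boolean combination of conditions $P>0$ and $P\pe Q$, with
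finitely many real polynomials in $(t,a)$. Let $n$ bound their degrees, and let
$\cL$ consist of the forms with integer coefficients in $[-n,n]$.

Let $t$ and $a$ be as in the lemma. Multiplying the $t_i$ by positive real numbers
does not affect~$\phi$. With a generic choice, each of the polynomials
$P(\cdot,a)$ either vanishes identically or has at~$t$ the order of magnitude of
its largest monomial. Let $N\subset\R^d$ be the common kernel of those $L\in\cL$
for which $L(\log t)$ is finite, so that $a\in N$. Choose $b\in N$ outside every
rational hyperplane which does not contain~$N$. By saturation, choose an infinite
$\Lambda>0$ such that $\Lambda\prec q\cdot\log t$ whenever $q\in\Z^d$ and
$q\cdot\log t$ is infinite. Put $t_i':=t_ie^{\Lambda b_i}$.

In passing from $t$ to~$t'$, two monomials of degree at most~$n$ keep their ratio
if they are of the same order, and keep the relation~$\prec$ otherwise.
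Hence $\phi(t,a)$ and $\phi(t',a)$ are equivalent. If $(t')^q\asymp1$, then
$q\cdot\log t$ is finite and $q\cdot b=0$, so $q\cdot a=0$.
Thus $t'$ satisfies~\eqref{allrel}.
\end{proof}

We enlarge $\cL$ so that $\cL=-\cL$ and $\cL$ contains the forms $s_i$ and
$s_{i-1}-s_i$. Put $h(t):=\min\{t,1\}$.

\begin{Lemma}\label{L.map}
There is a bounded Lipschitz map $a:\R^d\to\R^d$ such that $a_i(s)$ depends only
on $s_0,\dots,s_i$, and
\[
  c\,h(L(s))\le L(a(s))\le C\,h(L(s))\qquad\text{if $L\in\cL$ and $L(s)\ge0$.}
\]
\end{Lemma}

\begin{proof}
Let $g(t):=c\,h(t)$ for $t\ge0$ and $g(t):=-C\,h(-t)$ for $t\le0$, where $c\le C$.
The claim is that $L(a(s))\ge g(L(s))$ for all $L\in\cL$.
If $\tilde g$ is defined with the constants $c/2$ and $2C$, the monotonicity and
subadditivity of~$h$ give $\tilde g(t)+\tilde g(t')\le g(t+t')$.

We argue by induction on the number of variables, for arbitrary finite symmetric
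sets of forms. Write $s=(s',\sigma)$. Up to positive factors, the forms
involving~$\sigma$ are $\pm(\sigma-m_l(s'))$, and we may assume that there is at
least one. Let $a'=a'(s')$ and~$g$ serve for the remaining forms together with all
differences $m_l-m_{l'}$. Define the last coordinate of~$a$ as
\[
  \max_l\big[m_l(a')+\tilde g(\sigma-m_l(s'))\big].
\]
The required inequality, with~$\tilde g$, is clear for $\sigma-m_l$.
For $m_l-\sigma$ it follows from
$m_l(a')-m_{l'}(a')\ge\tilde g(m_l(s')-\sigma)+\tilde g(\sigma-m_{l'}(s'))$.
\end{proof}

For $1\le i<d$, let $\Pi^i(z):=\Pi_y$, where $y$ is a point of $X^i$ nearest
to~$z$, chosen measurably. Let $\Pi^d:=1$. For $\eps,\ell>0$ and $0\le i<d$ put
\[
  s_i(z,\ell):=\log\max\{r_i(z),\ell\},\qquad
  \alpha_i(z,\ell):=a_i(\eps s(z,\ell)),\qquad\alpha_d:=0 .
\]
The matrix of dilation rates at the point~$z$ and the scale~$\ell$ is
\begin{equation}\label{M}
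  M(z,\ell):=\sum_{i=1}^d\big(\alpha_{i-1}-\alpha_i\big)(z,\ell)\;\Pi^i(z).
\end{equation}
It is bounded uniformly in $\eps$, $z$ and~$\ell$.

\begin{Proposition}\label{P.expand}
There are tangent fields $F_\eps$ on~$\C^d$ and numbers $\eta(\eps)$, tending to
zero with~$\eps$, such that
\[
  \big|F_\eps(z')-F_\eps(z)-M(z,|z'-z|)(z'-z)\big|\le\eta(\eps)\,|z'-z|
  \qquad(z\ne z'),
\]
and $|dV(F_\eps)|\le\eta(\eps)(1+V^2)$ on $S^d\cap\R^d$.
\end{Proposition}

\begin{proof}
Define $F=F_\eps$ by $F=0$ on $X^0$ and, for $z\in S^j$,
\[
  F(z):=\Pi_zW(z),\qquad
  W(z):=\sum_Q\varphi_Q(z)\big[F(y_Q)+M(y_Q,\ell_Q)(z-y_Q)\big].
\]
It suffices to prove the estimates with infinitesimal errors when $\eps$ is
infinitesimal. We work in $\sC^d$ and omit the stars. We show by induction on~$j$
that
\begin{equation}\label{ind}
  F(z')-F(z)=M(z,\ell)(z'-z)+o(\ell)\qquad(z,z'\in X^j,\ z'-z\pe\ell).
\end{equation}

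\emph{Step 1: properties of~$M$.}
Call $i<d$ a \emph{gap} at $(z,\ell)$ if $\max\{r_i(z),\ell\}\prec r_{i-1}(z)$.
If $i<d$ is not a gap, the $i$th term of \eqref{M} is infinitesimal.
If it is a gap, the nearest point of~$X^i$ lies in~$S^i$, and
Corollary~\ref{C.strat}(iii) gives
\begin{equation}\label{nest}
  \Pi_x\Pi^i(z)\approx\Pi^i(z)\approx\Pi^i(z)\Pi_x
  \qquad\text{if } x-z\prec r_{i-1}(z).
\end{equation}
The same corollary, and the fact that $\eps$ is infinitesimal, give
\begin{equation}\label{slow}
  M(z',\ell')\approx M(z,\ell)\qquad\text{if } z'-z\pe\ell\asymp\ell' .
\end{equation}
In particular, \eqref{ind} need only be checked for $\ell=|z'-z|$.
If $y\in X^i$ is nearest to~$z$, then $\Pi_y(z-y)=0$. So by \eqref{nest} with
$x=y$, only the last term of \eqref{M} contributes to $M(z,\ell)(z-y)$ when
$\ell=r_i(z)$:
\begin{equation}\label{normal}
  M(z,\ell)(z-y)=\alpha_i(z,\ell)(z-y)+o(\ell)\qquad(\ell=r_i(z)>0).
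\end{equation}

\emph{Step 2: comparison with a derivation.}
Assume \eqref{ind} on $X^{j-1}$, and let $z\in S^j$. For $i<j$, let $y_i\in X^i$
be nearest to~$z$. Write $r_i=r_i(z)$ and $r=r_{j-1}$.
If $j<d$, take any $z'\in S^j$ with $0<\ell:=|z'-z|\prec r$, and put
$y_j=\dots=y_{d-1}=z'$. If $j=d$, put $\ell=r$.
Write $\alpha_i=\alpha_i(z,\ell)$. For $i<j$ this equals $\alpha_i(z,r_i)$,
because $a$ is triangular. By Lemma~\ref{L.map}, the standard part of
$(\alpha_0,\dots,\alpha_{d-1})$ satisfies the hypothesis of Lemma~\ref{L.rates}.
We obtain tangent vectors with $w-w_i=\alpha_i(z-y_i)+o(z-y_i)$.

We claim that for each $i<j$ there is an internal tangent field~$G$ with
$\Lip G\prec1$ and
\begin{equation}\label{G}
  F(y_i)=w_i+G(y_i)+o(r_i).
\end{equation}
For $i=0$ take $G=0$. Suppose that $G$ serves for $i-1$.
By \eqref{ind}, \eqref{slow} and \eqref{normal}, up to errors $o(r_{i-1})$,
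\[
  F(y_i)-F(y_{i-1})=\alpha_{i-1}(z-y_{i-1})-\alpha_i(z-y_i)=w_i-w_{i-1}.
\]
Hence the vector $u:=F(y_i)-w_i-G(y_i)\in T_{y_i}$ is $o(r_{i-1})$.
If $r_i\asymp r_{i-1}$, this is~\eqref{G}. Otherwise $y_i\in S^i$ and
$r_{i-1}(y_i)\asymp r_{i-1}$, and we add to~$G$ the field of
Corollary~\ref{C.strat}(ii) with value~$u$ at~$y_i$. This proves the claim.
We keep the field~$G$ obtained for $i=j-1$.

\emph{Step 3: the induction step.}
Consider the affine maps in the definition of~$W$ which correspond to cubes near
the ball $B(z,r/2)$. By \eqref{ind} and \eqref{slow}, they differ on this ball by
$o(r)$ from $A(x):=F(y_{j-1})+M(z,r)(x-y_{j-1})$. So on this ball $W-A=o(r)$ and
$\Lip(W-A)\prec1$. With \eqref{normal} and \eqref{G} we get
\[
  e:=W(z)-w-G(z)=o(r).
\]
As $w+G(z)\in T_z$, it follows that $F(z)=A(z)+o(r)$. This holds at every point
of~$S^j$. Passing through the nearest points of $X^{j-1}$, we obtain \eqref{ind}
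for all pairs with $r_{j-1}(z)\pe z'-z$.

It remains to treat $z'-z\prec r$. If $j=d$, then $F=W$ and $M(z,\ell)=M(z,r)$
for $\ell\le r$, so \eqref{ind} holds. If $j<d$, use this~$z'$ in Step~2 and put
$e':=W(z')-w_j-G(z')$. Then
\[
  e'-e=\big(M(z,r)-\alpha_j\big)(z'-z)+o(\ell).
\]
In particular $e'=o(r)$, so $(\Pi_{z'}-\Pi_z)e'=o(\ell)$. Therefore
\begin{align*}
  F(z')-F(z)&=w_j-w+G(z')-G(z)+\Pi_{z'}e'-\Pi_ze\\
  &=\big[\alpha_j+\Pi_z\big(M(z,r)-\alpha_j\big)\big](z'-z)+o(\ell).
\end{align*}
Put $M':=\sum_{i=1}^{j-1}(\alpha_{i-1}-\alpha_i)\Pi^i(z)$.
Then $M(z,r)=M'+\alpha_{j-1}$, and $\Pi_zM'\approx M'$ by~\eqref{nest}.
The square bracket is thus infinitely close to
$M'+(\alpha_{j-1}-\alpha_j)\Pi_z+\alpha_j=M(z,\ell)$. This proves~\eqref{ind}.

Finally, at a real point of~$S^d$ we have $F(z)=w+G(z)+e$.
Lemma~\ref{L.rates} and Corollary~\ref{C.strat}(iv) give
$dV_z(F(z))\prec1+V(z)^2$.
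\end{proof}

\section{Schr\"odinger operators in semialgebraic domains}\label{Sec.op}

We return to the pair $(\Omega,V)$ of Assumption~\ref{Ass}. The operator
\[
  H:=-\Delta_{\rm D}^\Omega+V\qquad\text{on}\quad L^2(\Omega)
\]
is self-adjoint on $\Dom(-\Delta_{\rm D}^\Omega)$ and bounded from below, with
form domain $\cH_0^1(\Omega)$. Fix $E\in\R$. We shall often use Caccioppoli's
inequality: for $\psi\in\Dom(H)$, the $L^2$ norms of $\nabla\psi$ and $V\psi$ on
a ball are bounded by those of $\psi$ and $(H-E)\psi$ on any larger concentric
ball, uniformly in the centre.

\subsection{Limits at infinity}

\begin{Definition}
The pair $(\Omega_\infty,V_\infty)$ is a \emph{limit} of $(\Omega,V)$ if, for some
$|x_n|\to\infty$, the complements of $\Omega_n:=\Omega-x_n$ converge to that of
$\Omega_\infty$, and $V_n:=V(x_n+\cdot)\to V_\infty$ a.e.\ on~$\Omega_\infty$.
Suppose that a limit with $\Omega_\infty\neq\varnothing$ is invariant under a
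subspace of dimension $j\ge1$. After a rotation,
$\Omega_\infty=\R^j\times\omega$ and $V_\infty=1\otimes V_\omega$, and we call
$-\Delta_{\rm D}^\omega+V_\omega$ a \emph{transverse Hamiltonian}.
For $j=d$ it is the number~$V_\infty$, acting on~$\C$.
We denote by $\cP$ the set of eigenvalues of all transverse Hamiltonians.
\end{Definition}

\noindent
By Fatou's lemma, $V_\infty$ and $V_\omega$ inherit Assumption~\ref{Ass}.2.

\begin{Lemma}\label{L.cover}
For $x_0\in\R^d$ and $0<t\le R$, the set
$\{x\in\R^d:|x-x_0|\le R,\ r_j(x)\le t\}$ can be covered by $C(R/t)^j$ balls of
radius~$4t$.
\end{Lemma}

\begin{proof}
Take a maximal $4t$-separated subset. The complex balls of radius $2t$ about its
points are disjoint. By Lelong's inequality, each contains a part of volume at
least $ct^{2i}$ of some component of~$X^j$, where $i\le j$ is the dimension of the
component. All these balls lie in $\{|\re z-x_0|\le3R,\ |\im z|\le2t\}$.
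By Wirtinger's formula, the volume of the component in this set is the sum of the
volumes of its coordinate projections to~$\C^i$, counted with multiplicity
(see \cite{Chi} for both facts). The multiplicities are a.e.\ bounded by the
degree, so this volume is at most $C(Rt)^i$.
\end{proof}

\begin{Lemma}\label{L.compact}
Every sequence $|x_n|\to\infty$ has a subsequence along which a limit
$(\Omega_\infty,V_\infty)$ exists. Let $B$ be an open ball,
$\psi_n\in\cH_0^1(\Omega)$ and $u_n:=\psi_n(x_n+\cdot)$.
Along a further subsequence the following holds.
\begin{itemize}
\item[\emph{(i)}] If $u_n$ is bounded in $\cH^1_{\rm loc}(B)$, it has a weak
limit~$u$, and $\chi u\in\cH_0^1(\Omega_\infty)$ for $\chi\in C_0^\infty(B)$.
Moreover, $V_nu_n\to V_\infty u$ weakly in $L^2_{\rm loc}(B\cap\Omega_\infty)$.
\item[\emph{(ii)}] If $\psi_n\in\Dom(H)$, and $u_n$ and $(H\psi_n)(x_n+\cdot)$ are
bounded in $L^2(B)$, then $u_n\to u$ strongly in $\cH^1_{\rm loc}(B)$.
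\end{itemize}
\end{Lemma}

\begin{proof}
We may assume that the complements of the $\Omega_n$ converge, and that the sets
$X^j-x_n$ converge in~$\C^d$. Let $Y^j$ be the set of real points of the latter
limit. By Lemma~\ref{L.cover}, it has locally finite $j$-dimensional Hausdorff
measure. So $Y^{d-1}$ is a null set and $Y^{d-2}$ has zero capacity.
Near a point of $\Omega_\infty\setminus Y^{d-1}$, the $V_n$ are bounded in~$L^2$
and satisfy $|\nabla V_n|\le C|V_n|$. A subsequence therefore converges locally
uniformly on $\Omega_\infty\setminus Y^{d-1}$.

(i) We may assume that $u_n\to u$ weakly and a.e. The last assertion follows,
since $V_nu_n$ is locally bounded in~$L^2$. By \cite[Thm.~9.1.3]{AH}, it remains
to show that $u=0$ quasi-everywhere on $B\setminus\Omega_\infty$.
Let $y$ be a point of this set outside~$Y^{d-2}$. Either $u=0$ near~$y$, or there
are points $y_n\in\partial\Omega_n$ tending to~$y$. In the latter case
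$x_n+y_n\in S^{d-1}$ and $r_{d-2}(x_n+y_n)\ge c$.
The component of $S^{d-1}\cap\R^d$ through this point is a real hypersurface
disjoint from~$\Omega$. It is closed in the complement of~$X^{d-2}$, and its
curvature is controlled by Corollary~\ref{C.strat}(iii). So it contains a graph
over a disc of fixed radius, with uniformly bounded $C^2$ norm.
In the limit we obtain a $C^1$ hypersurface through~$y$ on which $u$ has zero
trace. By Poincar\'e's inequality, for small~$t$,
\[
  t^{-d}\int_{B(y,t)}|u|^2\le C\,t^{2-d}\int_{B(y,t)}|\nabla u|^2 .
\]
Quasi-every $y$ is a Lebesgue point of~$u$ at which the right-hand side tends to
zero~\cite{EG}. At such points $u(y)=0$.

(ii) By Caccioppoli's inequality, (i) applies. The functions~$f_n$, equal to
$-\Delta u_n$ on $\Omega_n$ and zero elsewhere, have a weak limit~$f$ in
$L^2_{\rm loc}(B)$. Compact subsets of $\Omega_\infty$ eventually lie
in~$\Omega_n$, so $-\Delta u=f$ in $B\cap\Omega_\infty$.
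Test the equations with $\chi^2u_n$ and with $\chi^2u$, which is allowed by~(i).
This gives $\int\chi^2|\nabla u_n|^2\to\int\chi^2|\nabla u|^2$.
\end{proof}

\begin{Lemma}\label{L.cyl}
Let $1\le j\le d$. Suppose that $r_j(x_n)$ is bounded and $r_{j-1}(x_n)\to\infty$.
Along a subsequence, $\Pi^j(x_n+\cdot)$ converges locally uniformly to a constant
real projection~$\Pi$ of rank~$j$, and $(\Omega_\infty,V_\infty)$ is invariant
under $\Pi\R^d$.
\end{Lemma}

\begin{proof}
Let $y_n\in S^j$ be nearest to~$x_n$, with $\Pi_{y_n}\to\Pi$.
By Corollary~\ref{C.strat}(iii), the limit is the same for all points of~$X^j$ at
bounded distance from~$x_n$. This applies to~$\bar y_n$, so $\Pi$ is real.
Let $u\in\Pi\R^d$. Corollary~\ref{C.strat}(ii) gives real tangent fields~$G_n$
with $\Lip G_n\to0$ and $G_n(x_n)\to u$. The flow of a Lipschitz tangent field
preserves each component of each stratum. So the flow of~$G_n$
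preserves $\Omega\setminus B_0$, and by Corollary~\ref{C.strat}(iv) it changes~$V$ in
bounded time by a factor tending to~$1$. Seen from~$x_n$, these flows converge
locally uniformly to the translations along~$u$. Since $V_n\to V_\infty$ locally
uniformly outside a closed null set, the claim follows.
\end{proof}

\subsection{The Mourre estimate}

Call a real Lipschitz tangent field~$F$ \emph{admissible} if it vanishes on a ball
so large that the maps of Proposition~\ref{P.motion} are the identity near~$B_0$.
Its \emph{commutator form} is
\[
  \cQ_F[\psi]:=\int_\Omega\Big\{2\re\big(\nabla\bar\psi\cdot DF\,\nabla\psi\big)
  -(\operatorname{div}F)\big(|\nabla\psi|^2+(V-E)|\psi|^2\big)
  -(F\cdot\nabla V)|\psi|^2\Big\},
\]
with derivatives taken pointwise a.e. It is bounded on $\cH_0^1(\Omega)$ by
Corollary~\ref{C.strat}(iv). Formally it is $i[H,A]$ for the generator~$A$ of the
flow of~$F$, up to terms containing a factor $H-E$.

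For a quadratic form~$q$ and $\delta\ge0$, we write $q\lhd\delta$ if there are an
admissible~$F$, a ball~$B$ and a constant~$C$ such that
\begin{equation}\label{lhd}
  q[\psi]\le\delta\|\psi\|^2+\cQ_F[\psi]+C\|(H-E)\psi\|^2+C\int_B|\psi|^2
  \qquad(\psi\in\Dom(H)).
\end{equation}
Such relations can be added and multiplied by positive numbers.
By Caccioppoli's inequality, \eqref{lhd} survives, with new $B$ and~$C$, when $F$
is multiplied by a smooth radial function equal to~$1$ outside a ball.
So $F$ may be taken to vanish on any prescribed ball.
We say that the \emph{Mourre estimate holds at~$E$} if $\|\psi\|^2\lhd0$, and we
let $\cT$ be the set of energies where it fails. Changing~$E$ slightly changes
\eqref{lhd} by a small multiple of~$\|\psi\|^2$, after doubling~$C$, so $\cT$ is closed.

For $1\le j\le d$ we introduce the regions and the kinetic energy densities
\[
  U_j(N,N'):=\{x\in\R^d:r_j(x)\le N,\ r_{j-1}(x)\ge N'\},\qquad
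  k_j[\psi]:=\nabla\bar\psi\cdot(\re\Pi^j)\nabla\psi\ge0 .
\]
For large~$N'$ the domain has $j$ almost free directions in $U_j(N,N')$.
The first lemma says that motion in these directions is controlled by a commutator.

\begin{Lemma}\label{L.kinetic}
For all $j$, $N\ge1$ and $\delta>0$ there is $N'$ such that
$\int_{U_j(N,N')}k_j[\psi]\lhd\delta$.
\end{Lemma}

\begin{proof}
Let $0<\gamma<1$. There is $t\in(0,1)$ such that, for all large~$|x|$,
\begin{equation}\label{thin}
  \int_{B(x,1)\cap\{r_{d-1}<t\}}\big(|\nabla\psi|^2+|\psi|^2\big)
  \le\gamma^2\int_{B(x,2)}\big(|\psi|^2+|(H-E)\psi|^2\big).
\end{equation}
Otherwise take counterexamples with $t_n\to0$ and $|x_n|\to\infty$, normalised so
that the last integral is~$1$. By Lemma~\ref{L.compact}(ii), a subsequence of
their translates converges in $\cH^1(B(0,1))$. By Lemma~\ref{L.cover}, the measure
of the domain of integration on the left tends to zero. This is a contradiction.

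Let $F$ be the real field obtained from~$F_\eps$, cut off so as to be admissible.
Write $M=M(\cdot,t)$ and $b=\operatorname{tr}M$. Outside a ball,
Proposition~\ref{P.expand} gives $\|DF-\re M\|\le\eta(\eps)$ a.e.\ on
$\{r_{d-1}\ge t\}$, because there $M(x,\ell)=M(x,t)$ for $\ell\le t$.
It also gives $\|DF\|\le C$ and $|F\cdot\nabla V|\le\eta(\eps)(1+V^2)$.
Integrate \eqref{thin} over~$x$ and use Assumption~\ref{Ass}.2.
Up to the last two terms of~\eqref{lhd}, we find that $\cQ_F[\psi]$ differs from
\begin{equation}\label{model}
  2\int\nabla\bar\psi\cdot(\re M)\nabla\psi
  -\int b\,\big(|\nabla\psi|^2+(V-E)|\psi|^2\big)
\end{equation}
by at most $C(\gamma+\eta(\eps))\|\psi\|^2$, with $C$ independent of
$\gamma$, $t$ and small~$\eps$.

If $\Pi^i$ has rank less than~$i$, then $r_i=r_{i-1}$ and its coefficient in
\eqref{M} vanishes. Hence $b=\sum_i\alpha_i(\cdot,t)$, and $|\nabla b|\le C\eps/t$.
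The second integral in \eqref{model} equals
$\re(b\psi,(H-E)\psi)-\re\int\bar\psi\,\nabla b\cdot\nabla\psi$.
Its modulus is thus at most $C(\gamma+\eps/t)\|\psi\|^2$ plus a multiple of
$\|(H-E)\psi\|^2$.

By Lemma~\ref{L.map}, the coefficients in \eqref{M} with $i<d$ are non-negative,
and the last one is at least $-C\eps|\log t|$.
On $U:=U_j(N,Ne^{1/\eps})$ the $j$th coefficient is at least~$c$. Altogether,
\[
  \int_Uk_j[\psi]\ \lhd\ C\big(\gamma+\eta(\eps)+\eps/t\big).
\]
We choose first $\gamma$, which determines~$t$, and then~$\eps$.
\end{proof}

The second lemma says that a state of energy $E\notin\cP$ cannot be at rest in the
free directions.

\begin{Lemma}\label{L.mass}
Let $E\notin\cP$. For all $j$, $N\ge1$ and $\delta>0$ there is $N'$ such that
$\int_{U_j(N,N')}|\psi|^2\lhd\delta$.
\end{Lemma}

\begin{proof}
Let $\gamma>0$. We claim that there are $R\ge N+1$, $K$ and $N_1$ such that, for
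all $x\in U_j(N+1,N_1)$ and $\psi\in\Dom(H)$,
\begin{equation}\label{local}
  \int_{B(x,1)}|\psi|^2\le R^{-j}\int_{B(x,R)}
  \big(\gamma|\psi|^2+K|(H-E)\psi|^2+Kk_j[\psi]\big).
\end{equation}
Suppose not. Fix a large~$R$ and take counterexamples $(x_n,\psi_n)$ with
$K=N_1=n$, normalised so that the left-hand side is~$1$.
By Lemmas~\ref{L.compact} and~\ref{L.cyl}, a subsequence of the translates
converges in $\cH^1_{\rm loc}(B(0,R))$. The limit~$u$ is constant along a
$j$-dimensional subspace, and $\int_{B(0,R)}|u|^2\le R^j/\gamma$. It follows that
$\int_{B(0,\rho)}|u|^2\le(2\rho)^j/\gamma$ for $\rho\le R/2$.

For each large integer~$R$ we may therefore select one counterexample, with
$n\ge R^{j+1}$, which satisfies
\[
  \int_{B(x_n,\rho)}|\psi_n|^2\le2(2\rho)^j/\gamma
  \qquad\text{for all integers } 1\le\rho\le R/2 .
\]
Apply the two lemmas to this new sequence. We obtain a limit
$\Omega_\infty=\R^j\times\omega$ and a non-zero function $u=1\otimes\varphi$,
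locally in $\cH_0^1(\Omega_\infty)$, with $(-\Delta+V_\infty-E)u=0$
in~$\Omega_\infty$. The bound $\int_{B(0,\rho)}|u|^2\le C\rho^j$ shows that
$\varphi\in L^2(\omega)$, and Caccioppoli's inequality then gives
$\varphi\in\cH_0^1(\omega)$. Thus $E\in\cP$. This contradiction
proves~\eqref{local}.

Integrate \eqref{local} over $x\in U_j(N+1,N'-1)$, where $N'>N_1+R+1$.
By Lemma~\ref{L.cover}, this set meets each ball of radius~$R$ in measure at most
$C_NR^j$. With $C_N$ depending only on~$N$, we get
\[
  \int_{U_j(N,N')}|\psi|^2\le C_N\Big(\gamma\|\psi\|^2+K\|(H-E)\psi\|^2
  +K\int_{U_j(N+1+R,\,N'-1-R)}k_j[\psi]\Big).
\]
Take $\gamma=\delta/(2C_N)$, and then choose $N'$ by Lemma~\ref{L.kinetic}.
\end{proof}

\begin{Proposition}\label{P.Mourre}
$\cT\subset\cP$.
\end{Proposition}

\begin{proof}
Let $E\notin\cP$. Put $N_d=1$. By Lemma~\ref{L.mass}, choose successively
$N_{d-1},\dots,N_0\ge1$ so that $\int_{U_j(N_j,N_{j-1})}|\psi|^2\lhd1/(2d)$.
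If $r_0(x)\ge N_0$, then $x\in U_j(N_j,N_{j-1})$ for the largest~$j$ with
$r_{j-1}(x)\ge N_{j-1}$. The remaining set $\{r_0<N_0\}$ is bounded.
Summing, we get $\|\psi\|^2\lhd1/2$, and hence $\|\psi\|^2\lhd0$.
\end{proof}

\subsection{The distorted Hamiltonian}

Let $F$ be admissible, and restrict the maps $\Phi_\theta$ of
Proposition~\ref{P.motion} to~$\R^d$. For small real~$\theta$ they are
bi-Lipschitz homeomorphisms of~$\R^d$ which preserve each component of each
$S^j\cap\R^d$. Thus $\Phi_\theta(\Omega)=\Omega$, and
$\psi\mapsto\psi\circ\Phi_\theta$ is an automorphism of $\cH_0^1(\Omega)$.
By Cauchy's estimates, $D\Phi_\theta$ is holomorphic in~$\theta$ with values
in~$L^\infty$.

For $x\in(\Omega\setminus B_0)\cap S^d$, continue $V$ analytically along the disc
$\theta\mapsto\Phi_\theta(x)$, which lies in~$S^d$, and call the
result~$V_\theta(x)$. On~$B_0$ put $V_\theta=V$. For real~$\theta$ we have
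$V_\theta=V\circ\Phi_\theta$. Corollary~\ref{C.strat}(iv), applied to
$\dot\Phi_\theta\circ\Phi_\theta^{-1}$, gives $|\dot V_\theta|\le C|V_\theta|$ and
hence $|V_\theta|\le C|V|$. Consequently the forms
\[
  \int_\Omega\Big\{\nabla\bar\varphi\cdot
  (D\Phi_\theta^{\mathsf T}D\Phi_\theta)^{-1}\nabla\psi
  +(V_\theta-z)\bar\varphi\psi\Big\}\det D\Phi_\theta
\]
define operators $T_\theta(z):\cH_0^1(\Omega)\to\cH^{-1}(\Omega)$ which are
holomorphic in $(\theta,z)$. For bounded~$z$,
\begin{equation}\label{Taylor}
  T_\theta(z)=H-z-\theta\cQ_F+O\big(|\theta|^2+|\theta||z-E|\big).
\end{equation}
For real~$\theta$, the operator $T_\theta(z)$ is $H-z$ after the change of
variables~$\Phi_\theta$.

\begin{Proposition}\label{P.cont}
Let $E\notin\cT$. Then
\begin{itemize}
\item[\emph{(i)}] the eigenvalues of $H$ in some neighbourhood of~$E$ have finite
total multiplicity,
\item[\emph{(ii)}] for every bounded $\chi$ of compact support,
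$\chi(H-z)^{-1}\chi$ continues meromorphically from $\im z>0$ to a neighbourhood
of~$E$.
\end{itemize}
\end{Proposition}

\begin{proof}
Let $F$ be a field which gives the Mourre estimate at~$E$.

(i) Let $H\psi=\lambda\psi$, and put $\psi_\theta:=\psi\circ\Phi_\theta$ for
real~$\theta$. Then $T_\theta(\lambda)\psi_\theta=0$, so
$(\psi,[T_\theta(\lambda)-T_0(\lambda)]\psi_\theta)=0$.
As $\theta\to0$, $\psi_\theta\to\psi$ weakly in $\cH_0^1(\Omega)$.
Dividing by~$\theta$, we obtain the virial identity
$(\psi,\dot T_0(\lambda)\psi)=0$. Hence $|\cQ_F[\psi]|\le C|\lambda-E|\|\psi\|^2$.
An orthonormal sequence of eigenfunctions with eigenvalues tending to~$E$ tends to
zero in $L^2(B)$ for every ball~$B$. It would violate the Mourre estimate.

(ii) Cutting off~$F$, we may assume that $\Phi_\theta=\mathrm{id}$ on a ball
containing the support of~$\chi$. Decompose $\psi\in\cH_0^1(\Omega)$ as
$\psi'+\psi''$ by the spectral projection of~$H$ for $(E-1,E+1)$.
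Then $\|\psi''\|_1+\|(H-E)\psi'\|\le C\|(H-E)\psi\|_{-1}$ and
$\|\psi'\|_1\le C\|\psi'\|$. The Mourre estimate for~$\psi'$ thus gives
\[
  c\|\psi\|_1^2\le\cQ_F[\psi]+C\|(H-E)\psi\|_{-1}^2+C\int_B|\psi|^2 .
\]
Let $T:=T_{it}(E+iy)$ with $t>0$ and $0\le y\le y_0$. By \eqref{Taylor},
\begin{align*}
  t\cQ_F[\psi]&\le-\im(\psi,T\psi)+Ct(t+y)\|\psi\|_1^2,\\
  \|(H-E)\psi\|_{-1}&\le\|T\psi\|_{-1}+C(t+y)\|\psi\|_1 .
\end{align*}
If $y_0$ and $t$ are small, the three inequalities yield
\[
  \|\psi\|_1^2\le C_t\|T\psi\|_{-1}^2+C\int_B|\psi|^2 .
\]
So $T$ has closed range and finite-dimensional kernel.

Fix $y_0$. The operator $T_\theta(E+iy_0)$ is invertible for $\theta$ in a small
disc, and we choose $it$ in this disc. By constancy of the index, $T_{it}(z)$ is
Fredholm on a connected neighbourhood of the segment $[E,E+iy_0]$.
By the analytic Fredholm theorem its inverse is meromorphic there.
For $z$ near $E+iy_0$ and real~$\theta$, the change of variables gives
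\[
  \chi(H-z)^{-1}\chi=\chi\,T_\theta(z)^{-1}\chi .
\]
By holomorphy this holds for $\theta=it$, and the right-hand side is the required
continuation.
\end{proof}

\subsection{The main result}

\begin{Theorem}\label{Thm.main}
Let $d\ge2$, and let $(\Omega,V)$ satisfy \emph{Assumption~\ref{Ass}}.
There is a closed set $\cT\subset\cP$ such that
\begin{itemize}
\item[\emph{(i)}] $\sigma_{\rm ess}(H)=[\inf\cP,\infty)$, which is empty if
$\cP=\varnothing$,
\item[\emph{(ii)}] $\sigma_{\rm sc}(H)\subset\cT$,
\item[\emph{(iii)}] the eigenvalues outside $\cT$ have finite multiplicity and no
accumulation point in $\R\setminus\cT$,
\item[\emph{(iv)}] for every bounded $\chi$ of compact support,
$\chi(H-z)^{-1}\chi$ continues meromorphically across $\R\setminus\cT$.
\end{itemize}
If $\cP$ is countable, then $\sigma_{\rm sc}(H)=\varnothing$,
$\sigma_{\rm ac}(H)=\sigma_{\rm ess}(H)$, and $\sigma_{\rm p}(H)\cup\cT$ is closed
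and countable.
\end{Theorem}

\begin{proof}
Propositions~\ref{P.Mourre} and~\ref{P.cont} give $\cT\subset\cP$, (iii) and~(iv).
Let $f$ have compact support, and put $m(z):=(f,(H-z)^{-1}f)$.
On $\R\setminus\cT$, the spectral measure of~$f$ consists of atoms at the real
poles of~$m$ and of the density $\pi^{-1}\im m$. Such~$f$ are dense, which
proves~(ii).

This density is the restriction of the meromorphic function
$(m(z)-\overline{m(\bar z)})/2\pi i$. It vanishes below $\sigma(H)$, and therefore
on all of $(-\infty,\inf\cT)$. With (ii) and~(iii), this shows that the spectrum
in this interval is discrete. Hence $\sigma_{\rm ess}(H)\subset[\inf\cP,\infty)$.

Conversely, let $E\ge\lambda\in\cP$. By separation of variables, $E$ lies in the
spectrum of $H_\infty:=-\Delta_{\rm D}^{\Omega_\infty}+V_\infty$ for some limit.
Given $\delta>0$, choose $\varphi\in C_0^\infty(\Omega_\infty)$, normalised
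in~$L^2$, such that $(H_\infty-E)\varphi$ has norm at most~$\delta$ in
$\cH^{-1}(\Omega_\infty)$. For large~$n$, the functions
$\varphi_n:=\varphi(\cdot-x_n)$ lie in $C_0^\infty(\Omega)$, and they tend weakly
to zero. Let $\|\psi_n\|_1\le1$. By Lemma~\ref{L.compact}(i), a subsequence of
$(\psi_n,(H-E)\varphi_n)$ converges to $(u,(H_\infty-E)\varphi)$, with $u$ in the
unit ball of $\cH_0^1(\Omega_\infty)$.
So $\limsup\|(H-E)\varphi_n\|_{-1}\le\delta$. As $\delta$ is arbitrary,
$H-E:\cH_0^1(\Omega)\to\cH^{-1}(\Omega)$ is not Fredholm, and
$E\in\sigma_{\rm ess}(H)$. This proves~(i).

The last sentence of the theorem follows from (i)--(iii), because a countable set
carries no continuous measure.
\end{proof}

\section{Curved layers}\label{Sec.layers}

\subsection{Preliminaries}

Let $\Sigma\subset\R^d$ be a closed, non-compact, semialgebraic $C^2$ submanifold
without boundary, of dimension $1\le m<d$. For $a>0$, the layer
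\[
  \Omega:=\{x\in\R^d:\dist(x,\Sigma)<a\}
\]
is semialgebraic. We impose the usual hypotheses of the theory of quantum
layers~\cite{DEK,KL}.

\begin{Assumption}\label{Ass.layer}
\mbox{}
\begin{enumerate}
\item The second fundamental form of $\Sigma$ tends to zero at infinity.
\item The layer does not overlap: $\dist(x+u,\Sigma)=|u|$ whenever $x\in\Sigma$,
$u\perp T_x\Sigma$ and $|u|\le a$.
\end{enumerate}
\end{Assumption}

\noindent
Nothing is assumed about the topology, the volume growth or the shape of the ends.
Let $\nu_1<\nu_2\le\dots$ be the Dirichlet eigenvalues of the ball of radius~$a$
in~$\R^{d-m}$.

\subsection{Results}

\begin{Theorem}\label{Thm.layers}
Under \emph{Assumption~\ref{Ass.layer}}, the operator $H=-\Delta_{\rm D}^\Omega$
satisfies $\sigma_{\rm ess}(H)=\sigma_{\rm ac}(H)=[\nu_1,\infty)$ and
$\sigma_{\rm sc}(H)=\varnothing$. Statements \emph{(iii)} and \emph{(iv)} of
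\emph{Theorem~\ref{Thm.main}} hold with $\cT=\{\nu_n\}_{n=1}^\infty$.
The same is true after any modification of~$\Omega$ inside a ball.
\end{Theorem}

\begin{proof}
We show that $\cP=\{\nu_n\}$. Let $\Omega_\infty$ be a limit along~$x_n$.
We may assume that $\Sigma-x_n\to\Sigma_\infty$.
By Assumption~\ref{Ass.layer}.1, every point of $\Sigma_\infty$ lies on an
$m$-plane $L\subset\Sigma_\infty$ which is, along a subsequence, a $C^1$ limit of
pieces of $\Sigma-x_n$. Let $x\in L$, $u\perp L$ and $|u|\le a$.
By Assumption~\ref{Ass.layer}.2, $\dist(x+u,\Sigma_\infty)=|u|$, and
$x+u\notin\Omega_\infty$ if $|u|=a$.
So $\Omega_\infty$ is the union of the open tubes of radius~$a$ about these planes.
If two tubes meet, the distance functions of their planes agree on an open set,
and the planes coincide.

Thus $\Omega_\infty$ is a disjoint union of flat layers, and it is non-empty if
$x_n\in\Sigma$. A cross-section of it is a disjoint union of products of
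$\R^{m-j}$ with the transverse ball. It has no eigenvalues if $j<m$, and the
eigenvalues~$\nu_n$ if $j=m$.
\end{proof}

\section{Polyhedral waveguides and many-particle systems}\label{Sec.poly}

\subsection{Preliminaries}

In the remaining examples the cross-sections may be unbounded, and their
eigenvalues are not explicit. The following observation is enough.

\begin{Lemma}\label{L.count}
If $(\Omega,V)$ has countably many limits up to isometry, then $\cP$ is countable.
\end{Lemma}

\begin{proof}
A transverse Hamiltonian which is still invariant along a line has no eigenvalues.
So each limit contributes only through its largest subspace of invariance, and it
contributes a countable set.
\end{proof}

\subsection{Results}

A set is \emph{polyhedral} if it is a finite Boolean combination of half-spaces.
Broken strips, crosses, and the Fichera layer and its analogues in all dimensions
are examples.

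\begin{Theorem}\label{Thm.poly}
Let $\Omega\subset\R^d$ be open and polyhedral, and let $V$ take finitely many
values, each on a polyhedral set. Then $\cP$ is countable. In particular
$\sigma_{\rm sc}(H)=\varnothing$, and all the conclusions of
\emph{Theorem~\ref{Thm.main}} hold.
\end{Theorem}

\begin{proof}
The pair $(\Omega,V)$ is determined by the signs of finitely many affine
functions~$l_i$. Along a subsequence, each $l_i(x_n)$ converges or tends
to~$\pm\infty$. Freezing the signs of the divergent ones gives one of finitely
many polyhedral pairs. This pair is invariant under the common kernel of the
linear parts of the other~$l_i$, and $x_n$ converges modulo this kernel.
The limit is therefore a translate of that pair, and Lemma~\ref{L.count} applies.
\end{proof}

Finally, let $\Gamma\subset\R^\nu$, $\nu\ge2$, be an open semialgebraic set with
countably many limits up to isometry. It may be a network of finitely many curved,
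asymptotically straight tubes, a layer about a paraboloid, or a polyhedral set.
Consider $N$ particles in~$\Gamma$ with hard cores of diameter $b\ge0$:
\begin{gather*}
  \Omega:=\{(x^1,\dots,x^N)\in\Gamma^N:|x^i-x^l|>b\text{ for }i<l\},\\
  V:=\sum_{i<l}V_{il}(x^i-x^l).
\end{gather*}
We assume that the $V_{il}$ are real, radial and semialgebraic, vanish at infinity,
and are bounded as multiplication operators from $\cH^1(\R^\nu)$ to $L^2(\R^\nu)$.
By Hardy's inequality, this includes the Coulomb interaction for $\nu=3$.

\begin{Theorem}\label{Thm.N}
For this system, with any~$N$, the set $\cP$ is countable. In particular
$\sigma_{\rm sc}(H)=\varnothing$, and all the conclusions of
\emph{Theorem~\ref{Thm.main}} hold.
\end{Theorem}

\begin{proof}
Along a subsequence, each difference $x_n^i-x_n^l$ converges or tends to infinity.
This divides the particles into clusters. Seen from a cluster, the waveguide
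converges to a translate of~$\Gamma$ or to one of its limits.
The interactions and the hard cores between different clusters disappear.
Up to a translation, $(\Omega_\infty,V_\infty)$ is thus a product of systems of
the same kind, one for each cluster. An isometry of~$\R^\nu$, acting on all the
particles of a cluster, preserves the interactions within it. So there are
countably many limits up to isometry, and Lemma~\ref{L.count} applies.
\end{proof}

Theorems~\ref{Thm.main}, \ref{Thm.layers}, \ref{Thm.poly} and~\ref{Thm.N} together
contain Theorem~\ref{Thm}.

\begin{thebibliography}{99}\small
\bibitem{AH} D.~R.~Adams and L.~I.~Hedberg,
\emph{Function spaces and potential theory}, Springer, 1996.
\bibitem{ADH} M.~Aschenbrenner, L.~van den Dries and J.~van der Hoeven,
\emph{Asymptotic differential algebra and model theory of transseries},
Princeton Univ.\ Press, 2017.
\bibitem{BM} F.~Bakharev and S.~Matveenko,
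\emph{Spectra of Dirichlet Laplacian in 3-dimensional polyhedral layers},
arXiv:2304.10575.
\bibitem{BC} E.~Balslev and J.~M.~Combes,
\emph{Spectral properties of many-body Schr\"odinger operators with
dilatation-analytic interactions}, Comm.\ Math.\ Phys.\ \textbf{22} (1971), 280--294.
\bibitem{BGS} A.~Boutet de Monvel, V.~Georgescu and A.~Soffer,
\emph{$N$-body Hamiltonians with hard-core interactions},
Rev.\ Math.\ Phys.\ \textbf{6} (1994), 515--596.
\bibitem{BKR} P.~Briet, H.~Kova\v{r}\'{\i}k and G.~Raikov,
\emph{Scattering in twisted waveguides}, arXiv:1109.2111.
\bibitem{Cano} L.~A.~Cano Garc\'{\i}a,
\emph{Absence of singular continuous spectrum for some geometric Laplacians},
arXiv:1210.5545.
\bibitem{CD} G.~Cherlin and M.~A.~Dickmann,
\emph{Real closed rings II. Model theory},
Ann.\ Pure Appl.\ Logic \textbf{25} (1983), 213--231.
\bibitem{Chi} E.~M.~Chirka, \emph{Complex analytic sets}, Kluwer, 1989.
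\bibitem{CH} P.~Cubides Kovacsics and I.~Halupczok,
\emph{Arc-wise analytic t-stratifications}, arXiv:2106.11289.
\bibitem{DLO} M.~Dauge, Y.~Lafranche and T.~Ourmi\`eres-Bonafos,
\emph{Dirichlet spectrum of the Fichera layer}, arXiv:1711.08439.
\bibitem{DEK} P.~Duclos, P.~Exner and D.~Krej\v{c}i\v{r}\'{\i}k,
\emph{Bound states in curved quantum layers},
Comm.\ Math.\ Phys.\ \textbf{223} (2001), 13--28.
\bibitem{EMR} M.~Engelmann, J.~S.~M{\o}ller and M.~G.~Rasmussen,
\emph{Local spectral deformation}, Ann.\ Inst.\ Fourier \textbf{68} (2018), 767--804.
\bibitem{EP} A.~J.~Engler and A.~Prestel, \emph{Valued fields}, Springer, 2005.
\bibitem{EMQV} C.~L.~Epstein, R.~Mazzeo, S.~Quinn and A.~Vasy,
\emph{Radiation conditions and uniqueness theorems for open wave-guide networks},
arXiv:2610.20891.
\bibitem{EG} L.~C.~Evans and R.~F.~Gariepy,
\emph{Measure theory and fine properties of functions}, CRC Press, 1992.
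\bibitem{GI} V.~Georgescu and A.~Iftimovici,
\emph{Localizations at infinity and essential spectrum of quantum Hamiltonians I},
Rev.\ Math.\ Phys.\ \textbf{18} (2006), 417--483.
\bibitem{Graf} G.~M.~Graf,
\emph{Asymptotic completeness for $N$-body short-range quantum systems: a new proof},
Comm.\ Math.\ Phys.\ \textbf{132} (1990), 73--101.
\bibitem{Gri} M.~Griesemer,
\emph{$N$-body quantum systems with singular potentials},
Ann.\ Inst.\ H.~Poincar\'e Phys.\ Th\'eor.\ \textbf{69} (1998), 135--187.
\bibitem{HY} I.~Halupczok and Y.~Yin,
\emph{Lipschitz stratifications in power-bounded o-minimal fields},
J.\ Eur.\ Math.\ Soc.\ \textbf{20} (2018), 2717--2767.
\bibitem{Hun} W.~Hunziker,
\emph{Distortion analyticity and molecular resonance curves},
Ann.\ Inst.\ H.~Poincar\'e Phys.\ Th\'eor.\ \textbf{45} (1986), 339--358.
\bibitem{IS} K.~Ito and E.~Skibsted,
\emph{Radiation condition bounds on manifolds with ends},
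J.\ Funct.\ Anal.\ \textbf{278} (2020); arXiv:1602.07488.
\bibitem{Kal} V.~Kalvin,
\emph{Complex scaling for the Dirichlet Laplacian in a domain with asymptotically
cylindrical end}, arXiv:0906.0601.
\bibitem{KL} D.~Krej\v{c}i\v{r}\'{\i}k and Z.~Lu,
\emph{Location of the essential spectrum in curved quantum layers}, arXiv:1211.2541.
\bibitem{KT} D.~Krej\v{c}i\v{r}\'{\i}k and R.~Tiedra de Aldecoa,
\emph{The nature of the essential spectrum in curved quantum waveguides},
J.\ Phys.~A \textbf{37} (2004), 5449--5466.
\bibitem{LS} Y.~Last and B.~Simon,
\emph{The essential spectrum of Schr\"odinger, Jacobi, and CMV operators},
J.\ Anal.\ Math.\ \textbf{98} (2006), 183--220.
\bibitem{Mos} T.~Mostowski, \emph{Lipschitz equisingularity},
Dissertationes Math.\ \textbf{243} (1985).
\bibitem{Mou} E.~Mourre,
\emph{Absence of singular continuous spectrum for certain self-adjoint operators},
Comm.\ Math.\ Phys.\ \textbf{78} (1981), 391--408.
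\bibitem{Par} A.~Parusi\'nski, \emph{Lipschitz stratification of subanalytic sets},
Ann.\ Sci.\ \'Ecole Norm.\ Sup.\ \textbf{27} (1994), 661--696.
\bibitem{PP} A.~Parusi\'nski and L.~P\u{a}unescu,
\emph{Arc-wise analytic stratification, Whitney fibering conjecture and Zariski
equisingularity}, Adv.\ Math.\ \textbf{309} (2017), 254--305.
\bibitem{PSS} P.~Perry, I.~M.~Sigal and B.~Simon,
\emph{Spectral analysis of $N$-body Schr\"odinger operators},
Ann.\ of Math.\ \textbf{114} (1981), 519--567.
\bibitem{Ray} M.~Raynaud, \emph{Anneaux locaux hens\'eliens},
Lecture Notes in Math.\ 169, Springer, 1970.
\bibitem{Rob} A.~Robinson, \emph{Complete theories}, North-Holland, 1956.
\bibitem{Ski} E.~Skibsted,
\emph{Propagation estimates for $N$-body Schroedinger operators},
Comm.\ Math.\ Phys.\ \textbf{142} (1991), 67--98.
\end{thebibliography}

\end{document}
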